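\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
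\newcommand{\cX}{{\mathcal X}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\modulo}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Danilov resolutions of minimal models]{Danilov resolutions of minimal models and representations of the McKay quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E16; Secondary 16G20, 14L24, 14E30}
\keywords{McKay correspondence; relative minimal models; Danilov resolution; moduli of quiver representations}

\begin{abstract}
Let $G\subset\GL(3,\CC)$ be a finite abelian group. We prove that the Danilov resolution of \emph{every} relative minimal model of $\CC^3/G$ is isomorphic, as a scheme, to the whole fine moduli space of $\theta$-stable McKay quiver representations for some generic $\theta$. This is a common generalization of theorems of Craw and Ishii, of K\k{e}dzierski and of Jung. The proof also covers some non-abelian groups.
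\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G\subset\GL(3,\CC)$ and a generic parameter $\theta$, King's construction~\cite{King} gives a fine moduli space $M_\theta$ of $\theta$-stable representations of the McKay quiver. If $G\subset\SL(3,\CC)$, then $M_\theta$ is a crepant resolution of $\CC^3/G$ by Bridgeland, King and Reid~\cite{BKR}. Every projective crepant resolution arises in this way, by Craw and Ishii~\cite{CI} for abelian groups and by Yamagishi~\cite{Yam} in general. Outside $\SL(3,\CC)$ the scheme $M_\theta$ can be reducible~\cite[Example~4.12]{CMT}, and the place of crepant resolutions is taken by relative minimal models, which are usually singular.

For abelian $G$ the singular points of a minimal model have type $\frac1r(1,a,r-a)$. Such a point has a distinguished resolution, due to Danilov~\cite{Dan}. When $G$ itself has this type, K\k{e}dzierski~\cite{Ked} identified the Danilov resolution with the normalization of the coherent component of $M_\theta$, for $\theta$ in an explicit cone. Jung~\cite{Jung1} showed that this component is a smooth connected component. He conjectured that there is no other component, and proved this for $a=2$. In~\cite{Jung2} he conjectured that smooth minimal models are components of moduli spaces, and proved this for two series of cyclic groups.

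We treat all abelian groups and all their minimal models, smooth or not. Let $W$ be any relative minimal model of $\CC^3/G$, and let $Y$ be obtained by taking the Danilov resolution at each singular point of $W$. Our main result (Theorem~\ref{t:main}) says that $Y\cong M_\theta$ for some generic $\theta$. In particular this $M_\theta$ is reduced and irreducible. For $G\subset\SL(3,\CC)$ we have $Y=W$ and recover the theorem of Craw and Ishii. For $G$ of type $\frac1r(1,a,r-a)$ we have $W=\CC^3/G$, and every $\theta$ in K\k{e}dzierski's cone works. The proof also applies to non-abelian $G$ if $W$ is smooth, or if $G$ has no reflections and $W$ is crepant with quotient singularities. We do not settle the remaining non-abelian cases; see Remark~\ref{r:open}.

The main idea is to construct the family directly on $W$, with no wall crossing. Away from the origin, $W$ is the $G$-Hilbert scheme. An ample divisor on $W$ singles out an extension of the tautological bundle across the central fibre, which we call balanced. Its endomorphisms have no local cohomology in degrees $0$ and $1$. Together with the nefness of $K_W$ and the K\"unneth formula, this shows that it defines a fully faithful functor. The same ample divisor gives a stability parameter whose semistable modules are exactly the finite length sheaves on the orbifold of $W$. It then remains to solve the problem at each terminal point, which is done combinatorially.

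Several ingredients come from earlier work. The recursion in Section~\ref{s:terminal} uses K\k{e}dzierski's $L$- and $R$-bricks. Balanced extensions are a variant of the optimal extensions of Chen and Sun~\cite{CS}. The study of a kernel on the product goes back to~\cite{BKR}, and derived embeddings for subgroups of $\GL(3,\CC)$ were obtained by Kawamata~\cite{Kaw} by another method. Quiver modules are compared with tilted sheaves in~\cite{BM} in the case of the local projective plane. Successive perturbation of the parameter is used in~\cite{IIN,Ish2}.

Section~\ref{s:notation} fixes notation and Section~\ref{s:minimal} describes minimal models and their Danilov resolutions. Terminal singularities are treated in Section~\ref{s:terminal}. Balanced sheaves are introduced in Section~\ref{s:balanced} and used in Section~\ref{s:family} to construct the family. Its stability is studied in Section~\ref{s:stability}. Section~\ref{s:main} contains the proof of the main theorem and an example.

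\section{Notation}\label{s:notation}

Let $G\subset\GL(3,\CC)$ be finite. Set
\[S=\CC[x,y,z],\quad R=S^G,\quad A=S\rtimes G,\quad X=\Spec R,\quad \cX=[\CC^3/G].\]
Coherent sheaves on $\cX$ are identified with finitely generated $A$-modules. The Koszul complex gives a projective bimodule resolution of $A$ of length $3$. A superscript $\circ$ denotes restriction over $X^\circ=X\setminus\{0\}$. A module is \emph{nilpotent} if it is finite dimensional and supported at the origin. The Grothendieck group of nilpotent modules is the representation group $K(G)$. The residue of $s$ modulo $t$ in $\{0,\ldots,t-1\}$ is written $\modulo{s}{t}$.

A \emph{constellation} is an $A$-module isomorphic to $\CC[G]$ as a representation of $G$. Equivalently, it is a representation of the McKay quiver, with the commutativity relations, of dimension vector $(\dim\rho)_\rho$. A \emph{parameter} is a homomorphism $\theta:K(G)\to\RR$ with $\theta(\CC[G])=0$. A finite dimensional module $V$ is $\theta$-\emph{semistable} if $\theta(V)=0$ and $\theta(U)\ge0$ for all submodules $U$. It is $\theta$-\emph{stable} if moreover $\theta(U)>0$ for $0\ne U\ne V$. A rational parameter is \emph{generic} if all semistable constellations are stable. Generic parameters are dense. For generic $\theta$, the fine moduli scheme $M_\theta$ of stable constellations is projective over $X$ (\cite{King}, \cite[Proposition~2.2]{CI}). Its tangent space at $V$ is $\Ext^1_A(V,V)$.

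In an expression $\theta+\delta\theta'$, the number $\delta>0$ is always so small that $\theta+\delta\theta'$ has the sign of $\theta$ on each subrepresentation of $\CC[G]$ on which $\theta\neq0$.

\section{The Danilov resolution of a minimal model}\label{s:minimal}

Let $r=a+b$ with $a,b$ positive and coprime. The weighted blow-up of the singularity $\frac1r(1,a,b)$ with weights $\frac1r(1,a,b)$ has three charts. One is smooth, and the other two have types
\[\tfrac1a(1,\modulo{-r}{a},\modulo{r}{a})\quad\text{and}\quad\tfrac1b(1,\modulo{r}{b},\modulo{-r}{b}).\]
Resolving these recursively gives the \emph{Danilov resolution} $Y(r,a)$.

A \emph{relative minimal model} of $X$ is a projective birational morphism $\pi:W\to X$ such that $W$ is $\QQ$-factorial and terminal and $K_W$ is $\pi$-nef. \emph{We assume throughout that $W$ has only quotient singularities.} This is automatic for abelian $G$. Indeed, $W$ is then isomorphic in codimension one to a toric minimal model, so it is toric, and its fan is simplicial. By~\cite{MS}, the singular points of $W$ are isolated and of type $\frac1r(1,a,r-a)$.

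\begin{definition}
The \emph{Danilov resolution} $Y\to W$ is obtained by performing the above weighted blow-ups at every singular point of $W$.
\end{definition}

Let $\cW$ be the smooth Deligne--Mumford stack with coarse space $W$ which agrees with $W$ over the smooth locus, and let $\omega$ be its canonical bundle. At a singular point, the fibre of $\omega$ generates the character group of the stabilizer. Let $W_0=\pi^{-1}(0)$. Since $X$ is log terminal and $K_W$ is nef, the negativity lemma gives
\begin{equation}\label{e:delta}
K_W=\pi^*K_X-\Delta,
\end{equation}
where $\Delta$ is exceptional with coefficients in $[0,1)$.

\begin{lemma}\label{l:punctured}
The variety $W^\circ$ is smooth and is isomorphic to the main component of the $G$-Hilbert scheme over $X^\circ$. The universal $G$-cluster defines a fully faithful functor $D^b(W^\circ)\to D^b(\cX^\circ)$ which sends $\OO_{W^\circ}$ to $\OO_{\cX^\circ}$.
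\end{lemma}

\begin{proof}
\'Etale locally on $X^\circ$, the stack $\cX$ is $[\CC^2/H]\times\CC$ with $H\subset\GL(2,\CC)$. By Ishii (\cite{Ish1}, \cite[\S2.3]{Ish2}), the $H$-Hilbert scheme is the minimal resolution of $\CC^2/H$, and its universal cluster defines a fully faithful functor. (If $H$ contains reflections, one first passes to the flat quotient of $\CC^2$ by the subgroup they generate.) The tautological bundle is generated by the coordinate ring of $\CC^2$. So it has no higher cohomology, and by reflexivity this ring is its module of sections.

Thus the main component over $X^\circ$ has the stated properties, and it is a relative minimal model of $X^\circ$. Every curve which it contracts moves in a family covering a divisor, so it admits no flop. Minimal models are connected by flops~\cite{Kol}, so it equals $W^\circ$.
\end{proof}

\section{The McKay quiver of a terminal singularity}\label{s:terminal}

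In this section the group has type $\frac1r(1,a,b)$, with $a+b=r$. The McKay quiver has vertices $0,\ldots,r-1$ and arrows
\[x_j:j\to j+1,\qquad y_j:j-a\to j,\qquad z_j:j\to j-a,\]
with indices taken modulo $r$. Note that $y_j$ is indexed by its head. We use the same letters for the scalars representing the arrows. The relations say that $t=y_jz_j$ is independent of $j$, and that
\begin{equation}\tag{$Q_j$}
x_{j-a}y_{j+1}=y_jx_j,\qquad x_jz_{j+1}=z_jx_{j-a}.
\end{equation}
An arrow is \emph{rising} if its head is greater than its tail. The rising arrows are the $x_j$ with $j\le r-2$, the $y_j$ with $j\ge a$, and the $z_j$ with $j<a$.

The arrow $x_{r-1}$ occurs only in $(Q_{a-1})$ and $(Q_{r-1})$. For the induction we must allow one of these to fail. For $k\in\{a-1,r-1\}$, let $\Rep_k$ be the scheme defined by all the relations except $(Q_k)$. For $r=1$ it is $\CC^3$. The torus $\TT=(\CC^*)^r/\CC^*$ acts on $\Rep_k$ by change of basis.

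\begin{definition}
A sequence of rational numbers $n_0,\ldots,n_{r-1}$ is $(r,a)$-\emph{ordered} if $r=1$, or if the following hold:
\begin{enumerate}
\item $n_i>n_j$ whenever $i<a\le j$;
\item $n_0,\ldots,n_{a-1}$ is $(a,\modulo{-r}{a})$-ordered;
\item $n_a,\ldots,n_{r-1}$, with indices read modulo $b$, is $(b,\modulo{r}{b})$-ordered.
\end{enumerate}
Let $C(r,a)$ be the set of parameters $\theta(j)=n_{j+a}-n_j$ given by such sequences.
\end{definition}

The set $C(r,a)$ is non-empty. After a shift of the indices of the $n_j$, it is the cone in the main theorem of~\cite{Ked}.

\begin{lemma}\label{l:cover}
Let $r>1$ and $\theta\in C(r,a)$. At a $\theta$-semistable point of $\Rep_k$, all rising $x$-arrows, or all rising $y$-arrows, or all rising $z$-arrows are non-zero.
\end{lemma}

\begin{proof}
Suppose not. Place the vertices on a circle, with $j+a$ immediately to the right of $j$. Let $e_j$ be the edge between $j-a$ and $j$; it carries $y_j$ and $z_j$. Put an opening bracket on $e_j$ if $j<a$ and $z_j=0$, and a closing bracket if $j\ge a$ and $y_j=0$. Both kinds occur. Let $\sL$ be the set of vertices whose nearest bracket on the left is opening. Let $\sR$ be the set of vertices whose nearest bracket on the right is closing.

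An arc bounded by $e_i$ on the left and by $e_j$ on the right has $\theta=n_j-n_i$. This is negative if $i<a\le j$, that is, if both arrows leaving the arc along the circle are rising. This applies to all maximal arcs of $\sL$, of $\sR$, and of $\{0,\ldots,m\}$ for $m\le r-2$. So none of these sets supports a subrepresentation.

\emph{Step 1. The edges $e_0,e_a$ at the vertex $0$ do not both carry brackets, and neither do the edges $e_{r-1},e_{a-1}$ at the vertex $r-1$.}

Suppose $z_0=y_a=0$, and let $m\le r-2$ be minimal with $x_m=0$. Induction with the relations $(Q_j)$, $j\ne a-1,r-1$, shows that all rising $y$- and $z$-arrows with tail in $\{0,\ldots,m\}$ vanish. So this set supports a subrepresentation, a contradiction. If $y_{r-1}=z_{a-1}=0$, let $m\le r-2$ be maximal with $x_m=0$. Descending induction shows that all rising $y$- and $z$-arrows with head greater than $m$ vanish, with the same contradiction.

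\emph{Step 2.} Call $j$ an \emph{exit} of $\sL$ if $j\in\sL$, $j+1\notin\sL$ and $x_j\ne0$, and define exits of $\sR$ in the same way. Both sets are closed under the non-zero $y$- and $z$-arrows, so both have exits.

If $j\ne a-1,r-1$ is an exit of $\sL$, then so is $j-a$. Indeed, if $j<a-1$, then $j+1\notin\sL$ gives $z_{j+1}\ne0$, and $(Q_j)$ gives $z_jx_{j-a}\ne0$. If $j\ge a$, then $j\in\sL$ gives $y_j\ne0$, and $(Q_j)$ gives $x_{j-a}y_{j+1}\ne0$. In both cases $x_{j-a}\ne0$ and the edges $e_j,e_{j+1}$ carry no bracket. Symmetrically, if $j\ne b-1,r-1$ is an exit of $\sR$, then so is $j+a$.

Hence $a-1$ or $r-1$ is an exit of $\sL$. The edge $e_{a-1}$ carries no closing bracket and $e_a$ carries no opening bracket. So in either case we get the first two of the relations
\begin{equation}\label{e:brackets}
a-1\in\sL,\qquad a\notin\sL,\qquad b-1\in\sR,\qquad b\notin\sR.
\end{equation}
The last two follow by symmetry.

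\emph{Step 3.} The neighbours of $0$ are $b$ and $a$, and those of $r-1$ are $b-1$ and $a-1$. A bracket on exactly one edge at $0$, or on exactly one edge at $r-1$, contradicts~\eqref{e:brackets}. By Step~1 these edges carry no brackets at all. Therefore $a-1\in\sL\cap\sR$ and $a\notin\sL\cup\sR$.

If $x_{a-1}\ne0$, then $a-1$ is an exit of $\sR$. Moving to the right, so is every vertex other than $r-1$. Then all rising $x$-arrows are non-zero, contrary to assumption. So $x_{a-1}=0$, and $r-1$ is an exit of $\sL$. Symmetrically $x_{b-1}=0$. As $x_{r-1}$, $y_a$ and $z_0$ are non-zero, the equations
\[x_{r-1}y_a=y_{a-1}x_{a-1},\qquad x_{r-1}z_0=z_{r-1}x_{b-1}\]
both fail. The first belongs to $(Q_{a-1})$ and the second to $(Q_{r-1})$, a contradiction.
\end{proof}

The local result that we need is the statement conjectured in~\cite[Conjecture~4.20]{Jung1}.

\begin{theorem}\label{t:terminal}
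Every $\theta\in C(r,a)$ is generic, and $M_\theta\cong Y(r,a)$ over $X$.
\end{theorem}

\begin{proof}
Let $T$ be the torus of $Y(r,a)$. We prove the following by induction on $r$. \emph{The semistable locus of $\Rep_k$ is covered by invariant open sets equivariantly isomorphic to $\TT\times U$, with $T\subset U\subset Y(r,a)$ open, such that $\TT\times\{q\}$ represents the free orbit $q$ for every $q\in T$.} This is clear for $r=1$. For $r>1$ consider the three open sets given by Lemma~\ref{l:cover}. In each of them the chosen rising arrows form disjoint paths, so we may normalize these arrows to $1$.

\emph{The rising $x$-arrows are $1$.} Then $y_j$ and $z_j$ depend only on whether $j<a$. Each of $(Q_{a-1})$, $(Q_{r-1})$ says that $y_0=x_{r-1}y_a$ and $z_a=x_{r-1}z_0$. We obtain $\CC^3$ with coordinates $x_{r-1},y_a,z_0$.

\emph{The rising $y$-arrows are $1$.} Then $z_j=t$ for $j\ge a$. The relations $(Q_j)$ with $a\le j\le r-2$ say that a rising arrow $x_j$ depends only on $\modulo{j}{a}$. The one of $(Q_{a-1})$, $(Q_{r-1})$ that is imposed amounts to
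\[x_{r-1}=y_{a-1}x_{a-1}\quad\text{or}\quad x_{r-1}=x_{b-1}y_0,\]
respectively. There remain the variables $x_j,y_j,z_j$ with $j<a$, subject to $y_jz_j=t$ and $(Q_0),\ldots,(Q_{a-2})$. This is the scheme $\Rep_{a-1}$ for the pair $(a,\modulo{-r}{a})$.

A subrepresentation of the smaller representation gives a subrepresentation of the original one, supported on the corresponding residue classes modulo $a$. The sum of $\theta$ over the class of $i<a$ is $n_{\modulo{i-r}{a}}-n_i$. So a semistable point gives a semistable point for a parameter in $C(a,\modulo{-r}{a})$, and the inductive hypothesis applies.

\emph{The rising $z$-arrows are $1$.} Now $y_j=t$ for $j<a$, a rising $x_j$ depends only on $\modulo{j}{b}$, and $x_{r-1}$ equals $x_{a-1}z_a$ or $z_{r-1}x_{b-1}$. The remaining relations $(Q_a),\ldots,(Q_{r-2})$, read modulo $b$, give $\Rep_{\modulo{a-1}{b}}$ for the pair $(b,\modulo{r}{b})$. The induced parameter is given by $n_a,\ldots,n_{r-1}$, and the inductive hypothesis applies again.

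The orbit of $(\alpha,\beta,\gamma)$ is represented by $x_j=\alpha$, $y_j=\beta$, $z_j=\gamma$. The three normalizations rescale the vertex $j$ by $\lambda^j$, where $\lambda=\alpha$, $\lambda^a=\beta$ and $\lambda^b=\gamma$, respectively. They produce the points
\[(\lambda^r,\beta/\lambda^a,\gamma/\lambda^b),\qquad(\alpha/\lambda,\lambda^r,\gamma/\lambda^b),\qquad(\alpha/\lambda,\beta/\lambda^a,\lambda^r).\]
These are the coordinates on the three charts of the weighted blow-up, so the induction is complete.

The semistable locus of $\Rep_k$ is therefore reduced, and free orbits are dense in it. Hence $(Q_k)$ holds on it as well. The torus $\TT$ acts freely on it, so there is no decomposable semistable representation and $\theta$ is generic. The inclusions $U\subset Y(r,a)$ agree on $T$, so they glue to a birational local isomorphism $M_\theta\to Y(r,a)$ over $X$. It is proper, hence an isomorphism.
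\end{proof}

\section{Balanced sheaves and their properties}\label{s:balanced}

We return to the setting of Section~\ref{s:minimal} and fix a very ample line bundle $L$ on $W$. A divisor is called \emph{compact} if it is supported on $W_0$. A general $H\in|L|$ is smooth, avoids the singular points, and meets the compact divisors in curves contracted by $\pi$. Hence
\[\langle D,D'\rangle=-L\cdot D\cdot D'\]
is positive definite on compact divisors. It is defined as soon as one of $D,D'$ is compact, and it is non-positive on distinct prime divisors.

Let $\coh_0\cW$ be the category of coherent sheaves on $\cW$ supported over $W_0$. For $E\in\coh_0\cW$ let $[E]$ be its $2$-dimensional cycle, and set
\[d(E)=\chi(E\otimes L)-\chi(E\otimes L^{-1})\in\ZZ.\]
This vanishes if $\dim E=0$ and is positive if $\dim E=1$. For a line bundle $\mathcal L$ on $\cW$ and an effective compact divisor $D$, Riemann--Roch on $H$ gives
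\begin{equation}\label{e:twist}
\begin{gathered}
d(E\otimes\mathcal L)=d(E)+2L\cdot\mathcal L\cdot[E],\\
d(\OO_D)=-d(\omega_D)=\langle D-\Delta,D\rangle.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:genus}
If $D\neq0$ is effective and compact, then $d(\OO_D)>0$.
\end{lemma}

\begin{proof}
Let $\Delta_1$ be the part of $\Delta$ supported on $D$. By~\eqref{e:delta}, $D_1=D-\Delta_1$ is effective and non-zero. Using twice that $\Delta-\Delta_1$ is effective and has no component in $D$, we get
\[d(\OO_D)\ge\langle D_1,D\rangle=\langle D_1,D_1\rangle+\langle D_1,\Delta_1\rangle>\langle D_1,\Delta\rangle=L\cdot D_1\cdot K_W\ge0.\qedhere\]
\end{proof}

Since $d(\OO_D)$ grows quadratically in $D$, there is an irrational $\ep>0$ with $d(\OO_D)>\ep L^2\cdot D$ for all such $D$. Define an additive function on $\coh_0\cW$ by
\[\eta(E)=d(E\otimes\omega)-\ep L^2\cdot[E].\]
A sheaf $E$ has $\eta(E)=0$ if and only if it has finite length, and $\eta(E)>0$ if $\dim E=1$.

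The function $\eta$ is bounded above on the subsheaves of a given $E$. Indeed, after filtering $E$ we may assume that all its proper quotients have dimension at most $1$, and then $\max(0,\eta(E))$ is a bound. The maximum is attained, because the values lie in finitely many cosets of $\ZZ$. Set
\begin{align*}
\cT&=\{E\;:\;\eta\ge0\text{ on all quotients of }E\},\\
\cF&=\{E\;:\;\eta<0\text{ on all non-zero subsheaves of }E\}.
\end{align*}
A subsheaf of $E$ which is maximal among those maximizing $\eta$ lies in $\cT$, and its quotient lies in $\cF$. So $(\cT,\cF)$ is a torsion pair. Non-zero sheaves in $\cF$ are pure of dimension $2$. Let $\iota:W^\circ\to\cW$ be the inclusion.

\begin{definition}
A coherent sheaf $\cV$ on $\cW$ is \emph{positive} if it has no non-zero map to a sheaf in $\cF$. It is \emph{negative} if it is reflexive and all coherent subsheaves of $\iota_*\cV^\circ/\cV$ lie in $\cF$. It is \emph{balanced} if it is both.
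\end{definition}

These properties pass to finite direct sums and to direct summands. Since $K_W$ is nef, \eqref{e:twist} shows that $\cV\otimes\omega$ is positive if $\cV$ is, and that $\cV\otimes\omega^{-1}$ is negative if $\cV$ is.

\begin{lemma}\label{l:vanishing}
If $\cV$ is positive and $\cV'$ is negative, then $\Ext^i_{W_0}(\cV,\cV')=0$ for $i\le1$. In particular, every map $\cV^\circ\to\cV'^\circ$ extends uniquely to $\cW$.
\end{lemma}

\begin{proof}
We have $\cH^0_{W_0}(\cV')=0$ and $\cH^1_{W_0}(\cV')=\iota_*\cV'^\circ/\cV'$. There is no non-zero map from $\cV$ to the latter sheaf.
\end{proof}

\begin{lemma}\label{l:existence}
Every vector bundle on $W^\circ$ has a unique balanced extension. The sheaves $\OO_\cW$ and $\omega^{-1}$ are balanced.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{l:vanishing}. Let $\cV$ be any reflexive extension. If there are no compact divisors, then $\cF=0$ and $\cV$ is balanced. Otherwise choose an effective compact divisor $Z$ with $\langle Z,D\rangle>0$ for every compact prime divisor $D$. It contains all these $D$, so $\iota_*\cV^\circ=\bigcup_k\cV(kZ)$.

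The sheaf $\cV|_Z$ is pure of dimension $2$. By~\eqref{e:twist} and the boundedness of $\eta$, there is an $n$ such that
\[\cV(-kZ)|_Z\in\cT\quad\text{and}\quad\cV(kZ)|_Z\in\cF\quad\text{for all }k\ge n.\]
Let $\cE\subset\cV(nZ)$ be the preimage of the $\cT$-part of $\cV(nZ)/\cV(-nZ)$. Then $\cV(kZ)/\cE\in\cF$ for $k\ge n$, so $\cE$ is reflexive and negative. A map from $\cE$ to a sheaf in $\cF$ factors through $\cE/\cV(-kZ)$ for large $k$. This sheaf lies in $\cT$, so $\cE$ is positive.

A $2$-dimensional quotient of $\omega^{-1}$ in $\coh_0\cW$ with cycle $D$ has $\eta\ge d(\OO_D)-\ep L^2\cdot D>0$. So $\omega^{-1}$ is positive, and hence so is $\OO_\cW$. A non-zero coherent subsheaf of $\iota_*\OO_{W^\circ}/\OO_\cW$ with cycle $D$ lies in $\OO_D(D)$, so it has $\eta<d(\omega_D)<0$. So $\OO_\cW$ is negative, and hence so is $\omega^{-1}$.
\end{proof}

\section{Family of representations of the McKay quiver}\label{s:family}

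Let $\cE^\circ$ be the dual of the universal $G$-cluster on $W^\circ$, and let $\cE$ be its balanced extension. By Lemma~\ref{l:vanishing}, the right action of $A$ extends to $\cE$. Thus $\cE$ is a coherent sheaf on $\cW\times\cX$ whose support is proper over both factors. Define
\begin{gather*}
\Phi=\RHom(\cE,-):D^b(\cW)\to D^b(\cX),\\
\Psi=\cE\otimes^{\mathbf L}_A-,\qquad\Psi'=\omega\otimes\Psi(-\otimes\omega_\cX^{-1}).
\end{gather*}
Then $\Psi$ is left adjoint to $\Phi$, and by Grothendieck duality $\Psi'$ is right adjoint to $\Phi$. The kernel of $\Psi'$ is $\cE'=\omega\otimes\cE\otimes\omega_\cX^{-1}$, which as an $\OO_\cW$-module is $\omega\otimes\cE$. The units and counits are induced by morphisms of kernels, compatibly with restriction to $X^\circ$ (see~\cite{AL}, and~\cite{Nir} for duality on stacks).

\begin{theorem}\label{t:ff}
The functor $\Phi$ is fully faithful.
\end{theorem}

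\begin{proof}
Over $X^\circ$ this is Lemma~\ref{l:punctured}. There the counits give a morphism
\[J:\Psi'\xleftarrow{\ \sim\ }\Psi\Phi\Psi'\longrightarrow\Psi,\]
and $J\Phi$ is an isomorphism. On kernels, $J$ is an $A$-linear map $\cE'^\circ\to\cE^\circ$. The sheaf $\cE'$ is positive because $K_W$ is nef. By Lemma~\ref{l:vanishing}, $J$ extends to an $A$-linear map $\cE'\to\cE$.

Let $\cE^\vee$ be the derived dual of $\cE$ on $\cW$. The kernel of $\Psi\Phi$ on $\cW\times\cW$ is $\cQ=\cE\boxtimes_A^{\mathbf L}\cE^\vee$. Let $\mathcal I$ be the kernel of the identity, the direct image of $\OO_\cW$ under the diagonal. The composite
\[\mathrm{id}\longrightarrow\Psi'\Phi\xrightarrow{\ J\Phi\ }\Psi\Phi\longrightarrow\mathrm{id}\]
gives an endomorphism of $\mathcal I$ which factors through $\cQ$. The endomorphism ring of $\mathcal I$ is finite, torsion-free and of rank one over the normal ring $R$, so it equals $R$. Our endomorphism is invertible over $X^\circ$, so it is a unit. Hence the counit splits:
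\[\cQ=\mathcal I\oplus\mathcal N,\qquad\mathcal N\text{ supported on }W_0\times W_0.\]

It follows that $\Hom(\mathcal N,\mathcal N)$ is a direct summand of $\Ext^0_{W_0\times W_0}(\cQ,\cQ)$. By the bimodule resolution of $A$, the complex $\cQ$ is an iterated extension of objects $\cQ_k[k]$, $0\le k\le3$, where $\cQ_k$ is a summand of a finite sum of copies of $\cE\boxtimes\cE^\vee$. So $\mathcal N=0$ will follow from
\[\Ext^n_{W_0\times W_0}(\cE\boxtimes\cE^\vee,\cE\boxtimes\cE^\vee)=0\quad\text{for }n\le3.\]
The complexes $\cE$ and $\cE^\vee$ have the same derived endomorphism sheaf. By the K\"unneth formula, the group above is
\[\bigoplus_{p+q=n}\Ext^p_{W_0}(\cE,\cE)\otimes\Ext^q_{W_0}(\cE,\cE).\]
For $n\le3$ one of $p,q$ is at most $1$, and Lemma~\ref{l:vanishing} applies. Thus $\Psi\Phi\cong\mathrm{id}$.
\end{proof}

Let $\cB$ be the tilt of $\coh_0\cW$ at $(\cT,\cF)$, as in~\cite{HRS}. It consists of the complexes $B$ with $\cH^0(B)\in\cT$, $\cH^{-1}(B)\in\cF$ and no other cohomology. It is the heart of a bounded t-structure on complexes supported on $W_0$. We have $\eta\ge0$ on $\cB$, with equality exactly for sheaves of finite length. In particular, simple sheaves are simple objects of $\cB$.

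\begin{lemma}\label{l:amplitude}
For a nilpotent module $V$, the cohomology objects $\Psi^iV$ of $\Psi V$ with respect to $\cB$ vanish for $i\ne-1,0$.
\end{lemma}

\begin{proof}
A projective resolution of $V$ represents $\Psi V$ by a complex
\[\cE^{-3}\to\cE^{-2}\to\cE^{-1}\to\cE^0\]
of balanced sheaves, exact on $W^\circ$. The first map is injective, and $\cH^0\in\cT$ since $\cE^0$ is positive. Finally,
\[\cH^{-2}\subset\cH^0_{W_0}(\cE^{-2}/\cE^{-3})\subset\cH^1_{W_0}(\cE^{-3}),\]
so $\cH^{-2}\in\cF$ since $\cE^{-3}$ is negative.
\end{proof}

\begin{lemma}\label{l:free}
The sheaf $\cE$ is locally free in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is abelian;
\item[(b)] $W$ is smooth;
\item[(c)] $G$ contains no reflections and $K_W=\pi^*K_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), the idempotents of $\CC[G]$ split $\cE$ into reflexive sheaves of rank one. These are invertible because $\cW$ is smooth.

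For (b) and (c) we first show that $\Phi\OO_\cW$ is a projective module. By Lemma~\ref{l:punctured}, over $X^\circ$ both $\Psi\OO_\cX$ and $\Psi'\OO_\cX$ are the structure sheaf. The sheaves $\Psi\OO_\cX$ and $\omega^{-1}\otimes\Psi'\OO_\cX$ are summands of $\cE$, so they are balanced. Lemma~\ref{l:existence} now gives $\Psi\OO_\cX\cong\Psi'\OO_\cX\cong\OO_\cW$. By Theorem~\ref{t:ff}, the composite
\[\Phi\Psi'\OO_\cX\to\OO_\cX\to\Phi\Psi\OO_\cX\]
is multiplication by an element of $R$. It is invertible over $X^\circ$, hence invertible. So $\Phi\OO_\cW$ is a summand of $\OO_\cX$.

Let $F$ be the simple sheaf with trivial character at a point of $W_0$, and put $V^i=\Ext^i(\cE,F)$. As $\cE$ is reflexive, only $V^0$ and $V^1$ can be non-zero. We get a triangle
\[\Psi'V^0\to F\to\Psi'V^1[-1].\]
Tensor it with $\omega^{-1}$ and take cohomology with respect to $\cB$. Lemma~\ref{l:amplitude} and the simplicity of $F\otimes\omega^{-1}$ show that $\Psi'V^1$ is $0$ or $F[1]$. The second option is impossible, because $\Hom(\OO_\cW,F)\neq0$ while
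\[\Hom(\OO_\cW[1],\Psi'V^1)=\Hom(\Phi\OO_\cW[1],V^1)=0.\]
So $\Psi'V^1=0$. By adjunction the truncation map $\Phi F\to V^1[-1]$ vanishes, and therefore $\Ext^1(\cE,F)=0$. This proves (b).

In case (c), the map $J:\cE'\to\cE$ is an isomorphism over the locus of free orbits. So the divisor of $\det J$, a section of $\omega^{-|G|}$, is exceptional and numerically trivial, hence zero. Thus $\cE\otimes\omega\cong\cE$, and $\Ext^1(\cE,F\otimes\omega^k)=0$ for all $k$. Every simple sheaf at the given point has the form $F\otimes\omega^k$, so $\cE$ is locally free.
\end{proof}

\section{Stability of the representations}\label{s:stability}

In this section we assume that $\cE$ is locally free. Then $\Phi$ restricts to an exact functor from finite length sheaves to finite dimensional modules. The fibres of $\cE^\vee$ are regular representations of $G$, since this holds on $W^\circ$.

Let $w\in W$ have stabilizer $\Gamma_w$. A \emph{point sheaf} at $w$ is a finite length sheaf supported at $w$ which, in a local chart, is the regular representation of $\Gamma_w$. At a smooth point this is the skyscraper sheaf. At a singular point it is the same as a nilpotent $\Gamma_w$-constellation.

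\begin{lemma}\label{l:points}
Let $F$ be a finite length sheaf supported at one point $w\in W_0$. Then $\Phi F$ is a constellation if and only if $F$ is a point sheaf.
\end{lemma}

\begin{proof}
As a representation of $G$, we have $\Phi F\cong(\cE^\vee|_w\otimes F)^{\Gamma_w}$. This gives the `if' part. Conversely, $\chi(\omega^k,F)=\chi(\omega^k,\Psi\Phi F)$ depends only on the class of $\Phi F$ in $K(G)$. If $\Phi F$ is a constellation, comparison with a point sheaf shows that this number is $1$ for all $k$. So each character of $\Gamma_w$ occurs once in $F$.
\end{proof}

For a nilpotent module $V$ set
\[\theta_0(V)=\eta(\Psi V),\qquad\xi(V)=\chi(\cE,\Psi V)-\dim V.\]
By Theorem~\ref{t:ff}, both functions vanish on $\Phi F$ for all $F\in\coh_0\cW$ of finite length. So they are parameters. Put $\theta_1=\theta_0+\delta\xi$.

\begin{theorem}\label{t:semistable}
Let $V$ be a nilpotent module which, as a representation of $G$, embeds in $\CC[G]$. Then $V$ is $\theta_1$-semistable if and only if $V\cong\Phi F$ for a finite length sheaf $F$.
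\end{theorem}

\begin{proof}
By Lemma~\ref{l:amplitude}, $\Psi^{-1}$ is left exact and $\Psi^0$ is right exact on nilpotent modules.

Let $U\subset V=\Phi F$. Since $\Psi V=F$, we have $\Psi^{-1}U=0$. So $\Psi U\in\cB$ and $\theta_0(U)\ge0$. If $\theta_0(U)=0$, then $\Psi U$ is a finite length sheaf. The inclusion $U\subset\Phi F$ factors through the unit $U\to\Phi\Psi U$, which is therefore injective. Hence $\xi(U)\ge0$, and $V$ is $\theta_1$-semistable.

Conversely, let $V$ be $\theta_1$-semistable. Then $V$ is $\theta_0$-semistable and $\xi(V)=0$. Put $B=\Psi^0V$. Since $\cE$ is positive, $\Phi B$ has no cohomology in negative degrees. Let $M=H^0(\Phi B)$. In the triangle
\[\Psi M\to B\to\Psi(\tau_{\ge1}\Phi B),\]
the last term has no $\cB$-cohomology in negative degrees, by Lemma~\ref{l:amplitude}. So $\Psi^{-1}M=0$.

The truncation $\Psi V\to B$ is adjoint to a map $V\to M$. Let $N$ be its kernel and $\overline V$ its image. Then $\Psi^{-1}\overline V=0$. The identity of $B$ factors through the surjection $\Psi^0V\to\Psi^0\overline V$, which is therefore an isomorphism. Thus
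\[\Psi\overline V=B,\qquad\Psi N=(\Psi^{-1}V)[1].\]
Semistability gives $\eta(B)=\theta_0(\overline V)\le0$. Hence $\eta(B)=0$, and then $\eta(\Psi^{-1}V)=0$ since $\theta_0(V)=0$. So $B$ and $\Psi^{-1}V$ are finite length sheaves.

The complex $\Psi N$ is represented by vector bundles in degrees $-3,\ldots,0$, whereas a non-zero finite length sheaf has projective dimension $3$. So $\Psi N=0$. Then $\theta_1(N)=-\delta\dim N$, and semistability forces $N=0$. Finally, the inclusion $V\subset\Phi B$ has codimension $\xi(V)=0$.
\end{proof}

\begin{lemma}\label{l:local}
For each singular point $w$ let $\theta_w$ be a parameter for $\Gamma_w$, and put $\theta_w=0$ at smooth points. There is a parameter $\theta_2$ for $G$ with the following property. An indecomposable nilpotent constellation is $\theta_2$-(semi)stable if and only if it is $\Phi F$ for a $\theta_w$-(semi)stable point sheaf $F$ at some $w\in W_0$.
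\end{lemma}

\begin{proof}
For finite length sheaves $E,F$ at a singular point $w$, the Koszul complex gives
\[\chi(E,F)=\frac1{|\Gamma_w|}\sum_{\gamma\in\Gamma_w}\tr(\gamma^{-1}|E)\,\det(1-\gamma|T_w\cW)\,\tr(\gamma|F).\]
The determinant is non-zero for $\gamma\ne1$. So $\theta_w=\chi(E_w,-)$ for a real linear combination $E_w$ of simple sheaves at $w$. Set
\[\zeta(V)=\sum_w\chi(E_w,\Psi V).\]
Then $\zeta(\Phi F)=\theta_w(F)$ for every finite length $F$ supported at $w\in W_0$. In particular $\zeta$ is a parameter. Put $\theta_2=\theta_1+\delta'\zeta$.

A constellation is $\theta_2$-(semi)stable exactly when it is $\theta_1$-semistable and its submodules $U$ with $\theta_1(U)=0$ satisfy the (semi)stability inequalities for $\zeta$. Such $U$ are themselves $\theta_1$-semistable. By Theorems~\ref{t:semistable} and~\ref{t:ff}, a nilpotent $\theta_1$-semistable constellation has the form $\Phi F$, and these $U$ are exactly the images of the subsheaves of $F$. If $\Phi F$ is indecomposable, then $F$ is supported at one point, and Lemma~\ref{l:points} applies.
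\end{proof}

\section{Main theorem}\label{s:main}

\begin{theorem}[Main Theorem]\label{t:main}
Let $G\subset\GL(3,\CC)$ be a finite abelian group, let $W$ be any relative minimal model of $X=\CC^3/G$, and let $Y$ be the Danilov resolution of $W$. Then there is a generic parameter $\theta$ such that $Y$ is isomorphic, as a scheme over $X$, to the fine moduli space $M_\theta$ of $\theta$-stable representations of the McKay quiver.

The same holds for a non-abelian finite group $G$ and a relative minimal model $W$ with only quotient singularities, in cases {\rm(b)} and {\rm(c)} of Lemma~\ref{l:free}.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:free} the sheaf $\cE$ is locally free, so Section~\ref{s:stability} applies.

\emph{The parameter.} At each singular point $w$, of type $\frac1r(1,a,r-a)$, choose $\theta_w\in C(r,a)$. Let $\theta_2$ be given by Lemma~\ref{l:local}. The $\theta_w$ are generic by Theorem~\ref{t:terminal}, so indecomposable nilpotent $\theta_2$-semistable constellations are $\theta_2$-stable. Choose a generic $\theta$ sufficiently close to $\theta_2$. Then $\theta_2$-stable constellations are $\theta$-stable, and $\theta$-stable ones are indecomposable and $\theta_2$-semistable. Hence the nilpotent $\theta$-stable constellations are exactly the $\Phi F$, where $F$ is a $\theta_w$-stable point sheaf at some $w\in W_0$.

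\emph{The family.} \'Etale locally at a singular point $w$, the map $\cW\to W$ is $[\CC^3/\Gamma_w]\to\CC^3/\Gamma_w$, and $Y$ is $M_{\theta_w}$ by Theorem~\ref{t:terminal}. Normalize the universal family on $M_{\theta_w}$ so that its invariant summand is the structure sheaf. Away from $w$ it is then canonically the family of skyscraper sheaves. So these families glue with the family of skyscraper sheaves over the smooth locus of $W$. We obtain a coherent sheaf $\cU$ on $Y\times_W\cW$, flat over $Y$. Its fibres $\cU_p$ are the stable point sheaves, each occurring once. The Kodaira--Spencer maps $T_pY\to\Ext^1(\cU_p,\cU_p)$ are isomorphisms.

The direct image of $\cU\otimes\cE^\vee$ on $Y$ is a flat family of constellations with fibres $\Phi\cU_p$. These are $\theta$-stable for $p$ over $0\in X$. Stability is open and $Y\to X$ is proper, so they are stable over a neighbourhood $U$ of $0$. This gives a morphism
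\[f:Y|_U\to M_\theta|_U\]
over $U$. It is injective on closed points by Theorem~\ref{t:ff}, and it maps onto the fibre of $M_\theta$ over $0$.

\emph{The isomorphism.} The differential of $f$ at $p$ is the composite
\[T_pY\to\Ext^1(\cU_p,\cU_p)\to\Ext^1_A(\Phi\cU_p,\Phi\cU_p),\]
which is an isomorphism by Theorem~\ref{t:ff}. At $f(p)$ the scheme $M_\theta$ therefore has dimension at least $3$ and a $3$-dimensional tangent space. So it is smooth there, and $f$ is \'etale. Being injective, $f$ is an open immersion. The complement of its image is proper over $U$ and misses the fibre over $0$. After shrinking $U$, the morphism $f$ is an isomorphism.

Finally, the scaling action of $\CC^*$ on $\CC^3$ induces actions on $M_\theta$ and, by Lemma~\ref{l:punctured}, on $Y^\circ=W^\circ$. The birational map $f$ is equivariant, since it is the identity on free orbits. The translates of $U\setminus\{0\}$ cover $X^\circ$. So $f$ extends to an isomorphism $Y\to M_\theta$.
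\end{proof}

\begin{example}
Let $G$ have type $\frac17(1,1,3)$. Then $\cW$ is the total space of $\OO(-7)$ over the stack $E=\PP(1,1,3)$, and $\omega=\OO(2)$. The minimal model $W$ has one singular point, of type $\frac13(1,1,2)$, so $Y$ has three exceptional divisors. Up to a positive factor and the term in $\ep$, we have $\eta(\OO_E(k))=2k+9$. Hence for small $\ep$
\[\cE=\OO(2)\oplus\OO(1)\oplus\dots\oplus\OO(-4).\]
With the vertices in this order and the same normalization, the Koszul resolutions of the simple modules give
\[\theta_0=(0,0,-1,-1,0,1,1).\]
The first two simple modules are annihilated by $\Psi$, and $\xi$ makes the parameter negative on them. The perturbation $\zeta$ then resolves the singular point.
\end{example}

\begin{remark}\label{r:open}
Commutativity of $G$ was used only to ensure that $W$ has quotient singularities and that $\cE$ is locally free. For any finite $G$ and any $W$ with quotient singularities, the proof of Lemma~\ref{l:free} shows that $\cE$ is locally free over the smooth locus of $W$. Theorem~\ref{t:main} holds whenever $\cE$ is also locally free at the finitely many singular points. We do not know whether this is always so.
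\end{remark}

\end{document}
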